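# Self-similar groups and holomorphic dynamics: a short route to the density of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang, Grigorchuk and Lyubich related the densities of states of the Grigorchuk, Lamplighter and Hanoi groups to the dynamics of three rational maps of the plane, and gave rates of convergence in the two atomic cases. We give a short proof of their theorem, starting from the definitions of the groups. The Grigorchuk and Hanoi groups are handled together by one determinant identity and one model, $(z,w)\mapsto(f(z),zw)$. For the Lamplighter group a Fourier transform suffices. The rates need a correction, which we make precise.

## 1. Introduction

A group acting on a regular rooted tree gives a finite graph on each level of the tree. The limiting distribution of the eigenvalues of these graphs is called the *density of states*. For the Grigorchuk group $\mathcal G$, the Lamplighter group $\mathcal L$ and the Hanoi group $\mathcal H$, it was computed in [BG], [GZ] and [GS] respectively. These papers use Schur complements, which lead to the *renormalization maps*

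$$R_{\mathcal G}(\lambda,\mu)=\Big(\frac{2\lambda^2}{4-\mu^2},\ \mu+\frac{\mu\lambda^2}{4-\mu^2}\Big),\qquad R_{\mathcal L}(\lambda,\mu)=\Big(\frac{\lambda^2-\mu^2-2}{\lambda-\mu},\ \frac{2}{\lambda-\mu}\Big),$$

$$R_{\mathcal H}(\lambda,\mu)=\Big(\lambda+\frac{2\mu^2(-\lambda^2+\lambda+\mu^2)}{(\lambda-1-\mu)N},\ \frac{\mu^2(\lambda-1+\mu)}{(\lambda-1-\mu)N}\Big),\qquad N=\lambda^2-1+\mu-\mu^2.$$

Dang, Grigorchuk and Lyubich [DGL, Theorem A] described the three spectra through the dynamics of these maps. We reprove their theorem in the form below.

Let $\omega_n$ be the normalized eigenvalue counting measure on level $n$, and let $\omega$ be its limit, whose existence is part of the statement. We write $\sigma_n\sim c_nm$ if $\sigma_n/c_n\to m$ weakly, and $|\sigma|=\sigma^++\sigma^-$ for the variation of a signed measure. In the atomic cases $\omega$ is an explicit series, (5.1) or (6.1), and $\omega^{<n}$ is the sum of its terms of index less than $n$.

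**Theorem A.**

(i) *For $\mathcal G$, the measure $\omega$ is absolutely continuous, with support $[-\frac12,0]\cup[\frac12,1]$ and density*
$$\frac{|4\xi-1|}{2\pi\sqrt{\xi(1-\xi)(4\xi^2-1)}}.$$
*The map $\mu\mapsto(\mu+1)/4$ sends the slices by $\{\lambda=-1\}$ of the Green current and the Julia set of $R_{\mathcal G}$ to $\omega$ and $\operatorname{supp}\omega$.*

(ii) *For $\mathcal L$, the measure $\omega$ is atomic, and*
$$|\omega_n-\omega|\sim\frac n{2^n}\,m,\qquad \omega^{<n}-\omega\sim-\frac n{2^n}\,m.$$
*The spectrum is $[-4,4]$, the slice of the elliptic cylinder of $R_{\mathcal L}$ by $\{\mu=0\}$. Here $m$ is normalized Lebesgue measure on this interval, parametrized by the rotation angle of $R_{\mathcal L}$.*

(iii) *For $\mathcal H$, the measure $\omega$ is atomic, and*
$$|\omega_n-\omega|\sim\frac{2^n}{3^{n-1}}\,m,\qquad \omega^{<n}-\omega\sim-\frac{2^n}{3^n}\,m.$$
*Here $m$ is the uniform Bernoulli measure on a Cantor set $K$, the slice of the Julia set of $R_{\mathcal H}$ by $\{\mu=1\}$. The spectrum is the union of $K$ and a countable set of isolated eigenvalues whose accumulation set is $K$.*

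**Remark 1.1.** In [DGL] the rates are printed as $\omega_n-\omega\sim-(n/2^{n-1})m$ and $\omega_n-\omega\sim-(2^n/3^{n-1})m$. These cannot hold literally, since $\omega_n-\omega$ has total mass zero. One can either take the variation or truncate the series, and Theorem A covers both readings. The truncated form has the constants of [DGL, §6.2, §7.2].

In (ii), "Lebesgue" must refer to the angle. The constant $n/2^{n-1}$ results if $m$ is replaced by $d\rho$, where $\lambda=4\cos2\pi\rho$ and $0\le\rho\le\frac12$.

The main simplification is that $\mathcal G$ and $\mathcal H$ are the cases $d=2$ and $d=3$ of one computation, where $d$ is the degree of the tree. Put
$$f(z)=z^2-(d-2)z-d.$$

**Theorem B.** *The maps $R_{\mathcal G}$ (for $d=2$) and $R_{\mathcal H}$ (for $d=3$) are birationally conjugate to $(z,w)\mapsto(f(z),zw)$.*

The proof in [DGL] starts from the three Schur recursions. It then uses blow-ups, holomorphic motions, dynamical degrees and Bedford–Taylor theory. We need none of these. The eigenvalues come from a few lines of linear algebra, the rates from subtracting two series, and the Green current from Theorem B.

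Several ingredients are known. The eigenvalues and the measures $\omega$ are due to [BG, GZ, GS], and so is the semi-conjugacy $z$ to $f$, up to normalization. For the involution $\tau$ attached to $\mathcal G$, see [GN]. Lemma 3.1 is a weighted form, allowing loops, of the formula for replacing the vertices of a regular graph by cliques; see [Sh] and [KS, §2.1]. The decomposition of Lamplighter operators into paths goes back to [DT, DS]; see also [GLN, WWY]. Separate models for $R_{\mathcal G}$ and $R_{\mathcal H}$ are given in [DGL]. We know no earlier source for the common model or for the asymptotics of $|\omega_n-\omega|$.

The paper [DGL] also contains general criteria for integrability and for atomicity. We do not use them, but give short proofs of both in the Appendix.

## 2. Background

### 2.1. The groups and their spectra

Level $n$ of the tree consists of the words of length $n$ in $\{0,\dots,d-1\}$. The notation $g=(g_0,\dots,g_{d-1})\sigma$ means $g(iv)=\sigma(i)g_i(v)$. The generators are:

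- for $\mathcal G$: $\mathsf a=(1,1)(01)$, $\mathsf b=(\mathsf a,\mathsf c)$, $\mathsf c=(\mathsf a,\mathsf d)$, $\mathsf d=(1,\mathsf b)$;
- for $\mathcal L$: $\mathsf a=(\mathsf b,\mathsf a)(01)$, $\mathsf b=(\mathsf b,\mathsf a)$;
- for $\mathcal H$: $\mathsf a=(1,1,\mathsf a)(01)$, $\mathsf b=(1,\mathsf b,1)(02)$, $\mathsf c=(\mathsf c,1,1)(12)$.

They act on functions on level $n$ by $\varphi\mapsto\varphi\circ g$. As in [DGL], the measure $\omega_n$ counts the eigenvalues of the operator $M_n$ given respectively by
$$\tfrac14(\mathsf a+\mathsf b+\mathsf c+\mathsf d),\qquad \mathsf a+\mathsf a^{-1}+\mathsf b+\mathsf b^{-1},\qquad \mathsf a+\mathsf b+\mathsf c.$$
The *spectrum* is the closure of $\bigcup_n\operatorname{sp}M_n$. Since the groups are amenable, it is also the spectrum of every orbital Schreier graph on the boundary of the tree [BG, Theorem 3.6].

### 2.2. The Chebyshev and Cantor cases

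We have
$$f(s)-d=(s-d)(s+2),\qquad f(s)+d=s(s-d+2).\tag{2.1}$$
Let $\alpha_i$ be the counting measure on $f^{-i}(0)$.

For $d=2$, we have $f^i(2\cos\theta)=2\cos2^i\theta$. So $f^{-i}(0)$ consists of the $2^i$ points $2\cos\big((2j-1)\pi/2^{i+1}\big)$. Put $K=[-2,2]$ and $dm=ds/(\pi\sqrt{4-s^2})$.

For $d=3$, the inverse branches $(1\pm\sqrt{13+4s})/2$ map $I=[-2,3]$ onto disjoint subintervals, with derivatives at most $1/\sqrt5$ in modulus. So $f^{-i}(I)$ consists of $2^i$ intervals whose lengths tend to zero, and $K=\bigcap_if^{-i}(I)$ is a Cantor set with $f^{-1}(K)=K$. The Bernoulli measure $m$ gives each of these intervals mass $2^{-i}$. Each contains exactly one point of $f^{-i}(0)$ and one of $f^{-i}(-2)$. Let $\beta_i$ be the counting measure on $f^{-i}(-2)$.

These descriptions give
$$\alpha_i\sim2^im,\qquad\text{and, for }d=3,\qquad\beta_i\sim2^im.\tag{2.2}$$
By dominated convergence, such relations can be summed against geometric weights. For example, $\sum_{i<n}\alpha_i\sim2^nm$.

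The orbit of $0$ is
$$0,-2,2,2,\dots\quad(d=2),\qquad 0,-3,9,69,\ldots\to\infty\quad(d=3).\tag{2.3}$$
Hence the sets $f^{-i}(0)$ are pairwise disjoint. They lie in the open interval $(-2,d)$, because $f(-2)=f(d)=d$.

### 2.3. Green currents

Normalize $dd^c$ so that $dd^c\log|P|=[P=0]$. Given a rational map $R$ of $\mathbb P^2$, represent $R^n$ by a triple $R_n$ of homogeneous polynomials without common factor. The *Green current* is the limit of the normalized pullbacks of the Fubini–Study form,
$$\Omega=\lim_{n\to\infty}\frac{dd^c\log\|R_n\|}{\deg R^n}.$$
As in [DGL], the *Julia set* is its support. The *slice* of $\Omega$ by a line is $dd^c$ of the restriction of a potential to that line.

We use one standard compactness theorem [H, Theorem 4.1.9]. On a domain, a sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$. Consequently, if such a sequence has a finite limit almost everywhere, it converges in $L^1_{\rm loc}$.

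## 3. The common structure of the Grigorchuk and Hanoi groups

### 3.1. The characteristic polynomials

Define $\iota$, from functions on level $n-1$ to functions on level $n$, by $(\iota\varphi)(iv)=\varphi(v)$. Then $\iota^*\iota=d$, and $J=\iota\iota^*$ is the $d\times d$ block matrix with every block equal to the identity.

For $\mathcal G$, put $\tau=\frac12(\mathsf b+\mathsf c+\mathsf d-1)$ and $\Delta=\mathsf a+\tau$. The recursions give $\mathsf a=J-1$ and $\tau=\operatorname{diag}(\mathsf a,\tau)$, the blocks acting on the preceding level. For $\mathcal H$, put $\tau=\operatorname{diag}(\mathsf c,\mathsf b,\mathsf a)$ and $\Delta=\mathsf a+\mathsf b+\mathsf c$.

Indicate the level by a subscript. In both cases $\Delta_0=d$, and for $n\ge1$,
$$\Delta_n=J-1+\tau_n,\qquad\iota^*\tau_n\iota=\Delta_{n-1},\qquad\tau_n^2=1,\qquad\operatorname{tr}\tau_n=d.$$
The first identity is read from the recursions. The second holds because $\iota^*\tau_n\iota$ is the sum of the blocks of $\tau_n$. For $\mathcal G$, the last two follow by induction from $\tau_1=1$, since $\mathsf a$ is an involution fixing no nonempty word. For $\mathcal H$, they hold because each generator is an involution fixing exactly one word on each level.

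**Lemma 3.1.** *Let $x=y-dh$ and $k_n^\pm=\frac12\big((d-2)d^{n-1}\pm d\big)$. For $n\ge1$,*
$$\det(y-\tau_n-hJ)=(y-1)^{k_n^+}(y+1)^{k_n^-}\det(xy-1-h\Delta_{n-1}).$$

*Proof.* We have $(y-\tau_n)^{-1}=(y+\tau_n)/(y^2-1)$. By the identity $\det(1-AB)=\det(1-BA)$, the left side equals
$$\det(y-\tau_n)\det\Big(1-h\,\frac{\iota^*(y+\tau_n)\iota}{y^2-1}\Big)=\frac{\det(y-\tau_n)}{(y^2-1)^{d^{n-1}}}\det(xy-1-h\Delta_{n-1}).$$
The eigenvalues $\pm1$ of $\tau_n$ have multiplicities $(d^n\pm d)/2$. ∎

Taking $h=1$ and $y=s+1$ gives $\det(s-\Delta_n)=s^{k_n^+}(s+2)^{k_n^-}\det(f(s)-\Delta_{n-1})$. By induction and (2.1),
$$\det(s-\Delta_n)=(s-d)\prod_{i=0}^{n-1}f^i(s)^{k^+_{n-i}}\,\big(f^i(s)+2\big)^{k^-_{n-i}+1}.\tag{3.1}$$

### 3.2. Integrability of the two maps

Use the linear coordinates
$$(x,y)=\Big(\frac{\mu+\lambda}2,\frac{\mu-\lambda}2\Big)\ \text{ for }\mathcal G,\qquad(x,y)=(\lambda-2\mu,\lambda+\mu)\ \text{ for }\mathcal H.$$
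Then $h=(y-x)/d$ equals $-\lambda/2$ and $\mu$ respectively. Put
$$q=xy-1,\qquad p=(x-1)(y-1),\qquad z=q/h,\qquad w=p/h.$$

*Proof of Theorem B.* We have $z-w=(x+y-2)/h$, so $(z-w)^2-d^2=4w/h$. Thus $(z,w)$ are birational coordinates, with inverse
$$[h:x+y-2:1]=[4w:4w(z-w):(z-w)^2-d^2].\tag{3.2}$$

Let $2L=x+y-2-(d-2)h$, and let a prime denote composition with $R$. We claim that for a suitable rational function $E$,
$$x'-1=\frac pL,\qquad y'-1=\frac qE,\qquad h'=\frac{h^2}{LE}.\tag{3.3}$$

For $\mathcal G$, we have $L=\mu/2-1$ and take $E=\mu/2+1$. The claim follows from
$$2x'=\mu-\frac{\lambda^2}{\mu-2},\qquad2y'=\mu-\frac{\lambda^2}{\mu+2},\qquad h'=\frac{\lambda^2}{\mu^2-4}.$$

For $\mathcal H$, we have $L=\lambda-1-\mu$ and take $E=N/(y-1)$. The third identity is the definition of $\mu'$. The first follows from $x'=\lambda'-2\mu'=\lambda-2\mu^2/L$. The second follows from $y'=x'+3h'$ and $pE+3h^2=qL$, which is the identity
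$$(\lambda-2\mu-1)(\lambda^2-1+\mu-\mu^2)+3\mu^2=(\lambda^2-\lambda\mu-2\mu^2-1)(\lambda-1-\mu).$$

Now (3.3) gives $w'=pq/h^2=zw$. Since $z+d=(x+1)(y-1)/h$ and $p+2L=q-(d-2)h$, it also gives
$$z'+d=\frac{(p+2L)q}{h^2}=z(z-d+2).$$
By (2.1), $z'=f(z)$. ∎

**Remark 3.2.** For $d=3$, replacing $w$ by $(z^2-9)/w$ gives the Hanoi model of [DGL]. For $d=2$, their model $(\eta,\zeta)\mapsto(\eta,\zeta^2)$ is a double cover of ours, via $z=\zeta+\zeta^{-1}$ and $w=\eta(\zeta-\zeta^{-1})$.

### 3.3. The Green current

Let $C_s$ be the conic $\{q=sh\}$. Its equation is $(x-s/d)(y+s/d)=1-s^2/d^2$, so it is irreducible for $s\ne\pm d$. Put $T=\int[C_s]\,dm(s)$.

**Proposition 3.3.** *For $R_{\mathcal G}$ and $R_{\mathcal H}$, the Green current exists and equals $T/2$. The Julia set is $\bigcup_{s\in K}C_s$.*

For $\mathcal G$, the current $T$ is the one in [DGL, (1.2)], with $s=2\theta$. The factor $\frac12$ normalizes its mass to one.

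*Proof.* Use homogeneous coordinates $(x,y,e)$. Put $q_0=xy-e^2$, $p_0=(x-e)(y-e)$, $h_0=he$, and
$$(q_{n+1},p_{n+1},h_{n+1})=\big(q_n^2-(d-2)q_nh_n-dh_n^2,\ q_np_n,\ h_n^2\big),\qquad r_n=q_n-p_n.$$
By Theorem B, $z_n:=z\circ R^n=q_n/h_n$ and $w_n:=w\circ R^n=p_n/h_n$. By (3.2), in the linear coordinates used there, $R^n$ is represented by
$$V_n=(4p_nh_n,\ 4p_nr_n,\ r_n^2-d^2h_n^2)=D_nR_n,$$
where $D_n$ is the greatest common divisor of the three entries.

*Growth of $V_n$.* Fix $z\notin\mathbb R$. By (2.2),
$$2^{-n}\log|z_n|=2^{-n}\int\log|z-s|\,d\alpha_n(s)\longrightarrow G(z):=\int\log|z-s|\,dm(s).$$
Here $G(z)\ge0$, since otherwise $z_n\to0$, whereas $f(0)\ne0$. The product $\Pi_n=z_0\cdots z_{n-1}$ then also satisfies $2^{-n}\log|\Pi_n|\to G(z)$, and $w_n=w\Pi_n$.

The discs $|w-z_n/\Pi_n|<1/n$ have summable areas. So for almost every $w$, we have $|z_n-w_n|\ge|\Pi_n|/n$ for all large $n$. Therefore, almost everywhere,
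$$2^{-n}\log\|V_n\|\longrightarrow2\log|h_0|+2G(z)=2\int\log|q_0-sh_0|\,dm(s).$$
The upper bound here comes from $G\ge0$ and the growth of $z_n$ and $w_n$. The lower bound comes from the middle entry of $V_n$.

The recursion is quadratic, so these plurisubharmonic functions are locally uniformly bounded above on $\mathbb C^3$. By §2.3, $2^{-n}dd^c\log\|V_n\|\to2T$.

*The common factor.* We have $p_n=p_0q_0\cdots q_{n-1}$ and $q_i=\prod_{f^i(s)=0}(q_0-sh_0)$. By §2.2, the conics in these products are irreducible and all distinct, and $2^{-i}[q_i=0]\to T$.

The relation $r_{n+1}=q_nr_n-(d-2)q_nh_n-dh_n^2$ gives, for $n\ge1$,
$$r_n\equiv2eL\,q_0\cdots q_{n-1}\pmod{h^2e^2},$$
where $L$ is homogenized. As $L$ is proportional to neither $h$ nor $e$, we get $\gcd(r_n,h_n)=e$. Hence $D_n$ divides $ep_n$.

If $f^i(s)=0$ with $i<n$, then on $C_s$,
$$V_n=\big(0,\ 0,\ h_n^2\,(f^{n-i}(0)^2-d^2)\big).$$
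By (2.3), this vanishes identically for every $i<n$ when $d=2$, and only for $i=n-1$ when $d=3$. So, up to a factor dividing $ep_0$, the polynomial $D_n$ is $q_0\cdots q_{n-1}$ for $d=2$ and $q_{n-1}$ for $d=3$. Thus $2^{-n}[D_n=0]\to\kappa T$, with $\kappa=1$ or $\frac12$ respectively.

Subtracting, we obtain $2^{-n}dd^c\log\|R_n\|\to(2-\kappa)T$ and $2^{-n}\deg R^n\to2(2-\kappa)$. So $\Omega=T/2$. Its support is as stated because $[C_s]$ depends continuously on $s$ and $\operatorname{supp}m=K$. ∎

## 4. The density of states for the Grigorchuk group

*Proof of Theorem A (i).* On the line $\lambda=-1$, we have $h=\frac12$, $y=(\mu+1)/2$ and $z=(\mu^2-5)/2$. Moreover,
$$\mu+1-4M_n=2(y-\tau_n-hJ).$$
Since $k_n^\pm=\pm1$, Lemma 3.1 and (3.1) show that the determinant of this operator is a nonzero constant times
$$(\mu-1)(\mu-3)\prod_{i=0}^{n-2}f^i\Big(\frac{\mu^2-5}2\Big).$$
By (2.2), the normalized counting measures of its zeros converge to
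$$\frac12\int\big(\delta_{\sqrt{5+2s}}+\delta_{-\sqrt{5+2s}}\big)\,dm(s)=\frac{|\mu|\,d\mu}{\pi\sqrt{(\mu^2-1)(9-\mu^2)}},\qquad1\le|\mu|\le3.$$

The conic $C_s$ meets the line at $\mu=\pm\sqrt{5+2s}$. By Proposition 3.3, this measure is therefore the slice of $\Omega$, and its support is the slice of the Julia set. The eigenvalues of $M_n$ are the numbers $\xi=(\mu+1)/4$, and this substitution gives the stated density. ∎

## 5. The density of states for the Lamplighter group

Put $\nu_k=\sum_{j=1}^k\delta_{4\cos(\pi j/(k+1))}$. This measure counts the eigenvalues of twice the adjacency matrix of a path with $k$ vertices.

**Lemma 5.1.** *For $n\ge1$, we have $\omega_n=2^{-n}(\delta_4+\nu_n)+\sum_{k=1}^{n-1}2^{-k-1}\nu_k$.*

*Proof.* Identify level $n$ with $\mathbb F_2^n$. The recursions say that $\mathsf b(v)_k=v_k+v_{k-1}$, with $v_0=0$, and that $\mathsf a(v)=\mathsf b(v)+(1,0,\dots,0)$. On the orthogonal basis of characters $\chi_u(v)=(-1)^{u\cdot v}$, this gives
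$$(\mathsf a+\mathsf b)\chi_u=\big(1+(-1)^{u_1}\big)\chi_{Bu},\qquad(Bu)_k=u_k+u_{k+1},\quad u_{n+1}=0.$$
Draw an arrow $u\to Bu$ whenever $u_1=0$. As $B$ is bijective, the resulting graph is a disjoint union of directed paths and cycles.

The vertex $0$ carries a loop. Suppose that the first nonzero coordinate of $u$ is $u_k$. If $k>1$, the first nonzero coordinate of $Bu$ has index $k-1$. So $u$ lies exactly $k-1$ steps before the end of a path. There are $2^{n-k}$ such vectors, and hence $2^{n-k}$ paths with at least $k$ vertices.

It follows that there are $2^{n-k-1}$ paths with exactly $k<n$ vertices, and one with $n$ vertices. Since $M_n=(\mathsf a+\mathsf b)+(\mathsf a+\mathsf b)^*$, a path with $k$ vertices contributes $\nu_k$, and the loop contributes $\delta_4$. ∎

*Proof of Theorem A (ii).* In the coordinates $\eta=\lambda+\mu$ and $\zeta=\lambda-\mu$, the map $R_{\mathcal L}$ is $(\eta,\zeta)\mapsto(\eta,\eta-4/\zeta)$, as in [GZ]. For $\eta=4\cos\theta$, the fiber map has fixed points $2e^{\pm i\theta}$ with multipliers $e^{\mp2i\theta}$. It is elliptic exactly when $\eta\in(-4,4)$.

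The *elliptic cylinder*, the closure of the union of the elliptic fibers, therefore meets $\{\mu=0\}$ in $[-4,4]$. The measure $m$ of the statement is the image of $d\theta/\pi$ on $[0,\pi]$ under $4\cos\theta$. Riemann sums give $\nu_k\sim km$.

By Lemma 5.1, the spectrum is $[-4,4]$, and $\omega_n$ converges in total variation to the atomic measure
$$\omega=\sum_{k\ge1}2^{-k-1}\nu_k.\tag{5.1}$$
Its tail is $\omega-\omega^{<n}=2^{-n}\sum_{l\ge0}2^{-l-1}\nu_{n+l}\sim n2^{-n}m$. Next,
$$2^{n+1}(\omega_n-\omega)=(2\delta_4+\nu_n)-\sum_{l\ge1}2^{-l}\nu_{n+l},$$
and both positive measures on the right are $\sim nm$.

The measures $\nu_n$ and $\nu_{n+l}$ share $\gcd(n+1,l)-1\le l-1$ atoms, and none of the $\nu_k$ charges $4$. So the mass cancelled in the subtraction is at most $\sum_{l\ge1}(l-1)2^{-l}=1$. Hence $(\omega_n-\omega)^\pm\sim n2^{-n-1}m$. Adding the two parts finishes the proof. ∎

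## 6. The density of states for the Hanoi group

*Proof of Theorem A (iii).* Here $M_n=\Delta_n$, and (3.1) reads
$$3^n\omega_n=\delta_3+\sum_{i<n}\Big(\frac{3^{n-1-i}+3}2\,\alpha_i+\frac{3^{n-1-i}-1}2\,\beta_i\Big).$$
So $\omega_n$ converges in total variation to the atomic measure
$$\omega=\sum_{i\ge0}\frac{\alpha_i+\beta_i}{6\cdot3^i}.\tag{6.1}$$
By (2.2), $\omega-\omega^{<n}\sim(2/3)^nm$.

The set $K$ contains $3$ and all the sets $f^{-i}(-2)$. These are pairwise disjoint because $-2\mapsto3\mapsto3$. It misses the sets $f^{-i}(0)$, since $f(0)\notin I$. Thus $\delta_3$, the $\alpha_i$ and the $\beta_i$ are mutually singular, and
$$(\omega_n-\omega)^+=3^{-n}\Big(\delta_3+\frac32\sum_{i<n}\alpha_i\Big),\qquad(\omega_n-\omega)^-=\frac{3^{-n}}2\sum_{i<n}\beta_i+(\omega-\omega^{<n}).$$
By (2.2), each part is $\sim\frac32(2/3)^nm$. Their sum is $\sim(2^n/3^{n-1})m$.

The set $f^{-i}(0)$ has one point in each component of $f^{-i}(I)$. So $\bigcup_if^{-i}(0)$ accumulates exactly on $K$, and the spectrum is $K\sqcup\bigcup_if^{-i}(0)$.

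Finally, on the line $\mu=1$ we have $z=f(\lambda)$. By Proposition 3.3, the slice of the Julia set is $f^{-1}(K)=K$. ∎

## 7. Appendix: the two general criteria

The statements below are Theorems C and D of [DGL]. Our proofs start as theirs do, from Riemann–Roch and from iterating the recursion. A pencil then replaces the Iitaka fibration, and Bézout's theorem replaces the intersection theory of currents.

**Theorem C.** *Let $X$ be obtained from $\mathbb P^2$ by finitely many blow-ups, and let $R$ be a dominant rational self-map of $X$. Suppose that a nef line bundle $L$ satisfies $L^2=0$, $K_X\cdot L<0$ and $R^*L\simeq L^{\otimes d}$, with $d\ge1$. Then $R$ is semi-conjugate to a map of degree $d$ of $\mathbb P^1$.*

*Proof.* Since $L$ is nef and $(K_X-L)\cdot L<0$, we have $h^2(L)=h^0(K_X-L)=0$. Riemann–Roch gives $h^0(L)\ge1-\frac12K_X\cdot L>1$.

Choose a pencil in $|L|$, with moving part $A$ and fixed part $Z$. The class $A$ is nef, so all terms of $0=L^2=A^2+A\cdot Z+L\cdot Z$ are nonnegative. Hence $A^2=L\cdot A=0$, and the moving pencil has no base points. Its Stein factorization is a fibration $\pi$ with connected fibers, whose base is $\mathbb P^1$ because $X$ is rational.

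The fiber class $F$ satisfies $F^2=L\cdot F=0$. By the Hodge index theorem it is proportional to $L$, so $R^*F=dF$.

A general fiber of $\pi$ avoids the finitely many points onto which $R$ contracts curves. So $R^*F$ is the class of a general fiber of $\pi\circ R$. Since $R^*F\cdot F=0$, the function $\pi\circ R$ is constant on general fibers of $\pi$. Thus $\pi\circ R=g\circ\pi$ for a rational function $g$. Then $R^*F=(\deg g)F$, so $\deg g=d$. ∎

**Theorem D.** *Let $R$ be a dominant rational map of $\mathbb C^2$ with $\limsup(\deg R^n)^{1/n}<d$. Suppose that nonzero polynomials satisfy $P_{n+1}=Q^{d^{n-k}}\,(P_n\circ R)$ for all $n\ge k$. Then for every $\lambda_0$, the measures $d^{-n}[P_n(\lambda_0,\cdot)=0]$, whenever defined, converge in total variation to an atomic measure.*

*Proof.* Give real divisors on $\mathbb C^2$ the norm $\|\sum a_CC\|=\sum|a_C|\deg C$, and pass to the completion. The recursion gives
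$$d^{-n}\operatorname{div}P_n=\sum_{j=0}^{n-k-1}d^{-j-k-1}\operatorname{div}(Q\circ R^j)+d^{-n}\operatorname{div}(P_k\circ R^{n-k}).$$
For any nonzero polynomial $P$, we have $\|\operatorname{div}(P\circ R^j)\|\le2\deg P\,\deg R^j$. So the right side converges in norm.

Send the line $\ell=\{\lambda=\lambda_0\}$ to $0$, and send every other irreducible curve $C$ to the counting measure of $C\cap\ell$, with multiplicities. By Bézout's theorem, this defines a linear map of norm at most one into the Banach space of atomic measures on $\ell$. It sends $\operatorname{div}P_n$ to $[P_n(\lambda_0,\cdot)=0]$, and the result follows. ∎
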